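\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{A short proof of the classification of four-dimensional naturally reductive pseudo-Riemannian spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the classification, due to Batat, Castrill\'on L\'opez and Rosado Mar\'{\i}a, of simply connected naturally reductive spaces of dimension four. One argument covers the Lorentzian and the neutral signature, and it uses neither normal forms of operators nor holonomy theory. The geometry of the exceptional families is described at the end of the article.
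\end{abstract}

\section{Introduction}

Naturally reductive spaces extend symmetric spaces by allowing the canonical connection to have a totally skew-symmetric torsion. In low dimensions they can be listed. For Riemannian metrics this was done in dimension three by Tricerri and Vanhecke \cite{TV}, and in dimension four by Kowalski and Vanhecke \cite{KV}, who found that a simply connected example is symmetric or splits off a line. Agricola, Ferreira and Friedrich \cite{AFF} later explained the splitting: the Hodge dual of the torsion is a parallel vector field.

For indefinite metrics, dimension three is treated in \cite{CM}. Dimension four was settled by Batat, Castrill\'on L\'opez and Rosado Mar\'{\i}a \cite{BCR} (see also \cite{CC}), who discovered two further families in each of the signatures $(1,3)$ and $(2,2)$. Their proof starts from the classification of skew-adjoint operators in these signatures. It runs through eight normal forms of a curvature operator, with subcases, and relies on the de Rham--Wu theorem and on long computations with curvature components. Ernst and Galaev \cite{EG} recovered the Lorentzian case from a structure theory valid in all dimensions, which uses the list of weakly irreducible subalgebras of $\mathfrak{so}(1,n+1)$ and a separate study of reducible holonomy.

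The aim of this article is to derive both classifications (Theorems \ref{Lor} and \ref{Neu}) directly from the Jacobi identity. As in \cite{AFF}, we begin with the vector $\xi$ dual to the torsion. Only a null $\xi$ requires work. The null frame that we then use, and the way we write the curvature in it, are familiar from Lorentzian holonomy; they appear in \cite{EG}, as does the fact that the torsion drops out of the first Bianchi identity. What shortens the proof is that one particular curvature operator is central in the isotropy algebra. A single commutator then gives equation (\ref{key}), and the two families correspond to whether or not the scalar in that equation vanishes. The signature enters only as a sign. Apart from basic Lie theory, the only fact quoted in the proof is the pair symmetry of algebraic curvature tensors.

The article is organized as follows. Section 2 introduces $\xi$ and disposes of the cases in which it is zero or non-null. The theorems are stated in Section 3 and proved in Section 4. Section 5, which the proof does not need, determines which of the resulting spaces are flat, locally symmetric or decomposable. It also justifies a small correction to the name of one group in \cite{BCR}.

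\section{Preliminaries}

\subsection{Naturally reductive spaces}

Throughout, $M=G/H$ is a connected and simply connected pseudo-Riemannian manifold, $G$ is a connected Lie group acting transitively by isometries, and $H$ is the stabilizer of a point $o$. Then $H$ is connected. We are given a decomposition $\g=\h\oplus\m$ with $[\h,\m]\subset\m$, and $\ip{\cdot}{\cdot}$ denotes the metric of $\m\simeq T_oM$. We assume that $\h$ acts faithfully on $\m$, as it does when $G$ is effective. Thus $\h\subset\mathfrak{so}(\m)$, and we write $KX$ for $[K,X]$. The identity
\begin{equation}\label{der}
[K,[X,Y]]=[KX,Y]+[X,KY],\qquad K\in\h,\quad X,Y\in\m,
\end{equation}
holds separately for the $\h$-parts and the $\m$-parts. The space is \emph{naturally reductive} if
\[
\tau(X,Y,Z)=\ip{[X,Y]_\m}{Z}
\]
is a $3$-form on $\m$.

The brackets of elements of $\m$ determine $M$. This is classical (see \cite{N}), and we include the argument.

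\begin{proposition}\label{rigid}
Let $M=G/H$ and $M'=G'/H'$ be as above, and let $F\colon\m\to\m'$ be a linear isometry such that
\[
F[X,Y]_\m=[FX,FY]_{\m'},\qquad F\,[X,Y]_\h\,F^{-1}=[FX,FY]_{\h'}.
\]
Then $F$ is the differential at $o$ of an isometry $M\to M'$.
\end{proposition}

\begin{proof}
Let $\h_0$ be the span of all $[X,Y]_\h$. By (\ref{der}), $\g_0=\h_0\oplus\m$ is an ideal of $\g$, so its simply connected group $G_0$ acts on $M$ through a normal subgroup of $G$. The orbit of $o$ is open, hence so is every orbit, and $G_0$ is transitive. The stabilizer of $o$ is connected, with Lie algebra $\h_0$. The same applies to $M'$. Now $F$ extends to an isomorphism $(\g_0,\h_0)\to(\g_0',\h_0')$. Integrating it gives an equivariant diffeomorphism $M\to M'$, which is isometric at $o$ and therefore everywhere.
\end{proof}

\subsection{Decomposition of manifolds}

From now on $M$ is naturally reductive of dimension $4$. Fix a volume form on $\m$ with values $\pm1$ on orthonormal bases, and define $\xi\in\m$ by
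\[
\tau=\vol(\xi,\cdot,\cdot,\cdot).
\]
The next two results are a Lie algebra version of the argument in \cite{AFF}.

\begin{proposition}\label{central}
If $\xi\neq0$, then $\xi$ is central in $\g$, and for $X,Y,Z,W\in\m$
\begin{equation}\label{pair}
\ip{[X,Y]_\h Z}{W}=\ip{[Z,W]_\h X}{Y}.
\end{equation}
\end{proposition}

\begin{proof}
The algebra $\h$ annihilates $\vol$ and, by (\ref{der}), also $\tau$. Hence $\h\xi=0$. Moreover $[\xi,X]_\m=0$, because $\tau(\xi,\cdot,\cdot)=0$. Writing $\mathfrak{S}$ for the cyclic sum in $X,Y,Z$, the $\m$-part of the Jacobi identity is
\[
\mathfrak{S}\,\ip{[X,Y]_\h Z}{W}=-\mathfrak{S}\,\ip{[X,Y]_\m}{[Z,W]_\m}.
\]
The right side is alternating in $X,Y,Z$ and vanishes for $W=Z$, so it is a $4$-form. It vanishes for $W=\xi$, so it is zero, as $\dim\m=4$. Thus $\ip{[X,Y]_\h Z}{W}$ is skew in $X,Y$, skew in $Z,W$, and has zero cyclic sum. Every tensor with these three properties has the pair symmetry (\ref{pair}) (see \cite[Chapter V, Proposition 1.1]{KN}). Taking $Z=\xi$ in (\ref{pair}) gives $[\xi,W]_\h=0$.
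\end{proof}

\begin{proposition}\label{split}
If $\xi=0$, then $M$ is symmetric. If $\ip{\xi}{\xi}\neq0$, then $M$ is the pseudo-Riemannian product of a line and a naturally reductive $3$-manifold.
\end{proposition}

\begin{proof}
If $\xi=0$, Proposition \ref{rigid} applies to $F=-\mathrm{id}$ and provides the symmetry at $o$.

Let $\ip{\xi}{\xi}\neq0$. Since $\h\xi=0$ and $\tau(\cdot,\cdot,\xi)=0$, the subspace $\g_1=\h\oplus\xi^\perp$ contains $[\g,\g]$. So $\g=\R\xi\oplus\g_1$ is a direct sum of ideals, and the universal cover of $G$ is $\R\times G_1$. In it the stabilizer $H_1$ of $o$ is connected, hence contained in $G_1$. Therefore $M=\R\times G_1/H_1$, and $\g_1=\h\oplus\xi^\perp$ is a naturally reductive decomposition. The metric of $M$ is the product metric, since both are invariant and they agree at $o$.
\end{proof}

\subsection{Skew-adjoint operators annihilating a null vector}\label{frames}

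Suppose that $\xi$ is null and non-zero. Choose a null vector $u$ with $\ip{u}{\xi}=1$, and an orthonormal basis $e_1,e_2$ of the plane $E=\{\xi,u\}^\perp$ with
\[
\ip{e_1}{e_1}=\varepsilon,\qquad\ip{e_2}{e_2}=1.
\]
Here $\varepsilon=1$ in signature $(1,3)$ and $\varepsilon=-1$ in signature $(2,2)$. The timelike vector $p=\frac12\xi-u$ and the spacelike vector $q=\frac12\xi+u$ complete $e_1,e_2$ to an orthonormal basis, and $p\wedge q=\xi\wedge u$. After changing the sign of $e_1$ if necessary, we thus have $\tau(u,e_1,e_2)=1$. We then call $(u,e_1,e_2)$ an \emph{adapted frame}. The letters $x,y,z,w$ will denote vectors of $E$.

Define skew-adjoint operators $J$ and $N_x$, both annihilating $\xi$, by
\[
Ju=0,\quad Je_1=e_2,\quad Je_2=-\varepsilon e_1,\qquad
N_xu=x,\quad N_xy=-\ip{x}{y}\xi.
\]
Then $J$ is invertible on $E$, and
\begin{equation}\label{comm}
[J,N_x]=N_{Jx},\qquad[N_x,N_y]=0.
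\end{equation}
If $K\in\mathfrak{so}(\m)$ and $K\xi=0$, then $Ku\in E$. The operator $K-N_{Ku}$ annihilates $\xi$ and $u$, so it lies in $\mathfrak{so}(E)=\R J$. Hence
\begin{equation}\label{stab}
K=\ip{Ke_1}{e_2}\,J+N_{Ku}.
\end{equation}
Finally, $\tau(u,e_1,e_2)=1$ and $\tau(\xi,\cdot,\cdot)=0$ give
\begin{equation}\label{tors}
[e_1,e_2]_\m=\xi,\qquad[u,x]_\m=Jx.
\end{equation}

\section{Classification theorem}

In both statements $G$ is the simply connected group with Lie algebra $\g$, and $H$ is the connected subgroup with Lie algebra $\h$. Brackets that are not listed vanish, and $\m=\spn\{X_1,X_2,X_3,X_4\}$. The notation is that of \cite{BCR}.

\begin{theorem}\label{Lor}
A simply connected naturally reductive Lorentzian $4$-manifold is symmetric, or is the product of a line and a naturally reductive $3$-manifold, or is isometric to one of the following spaces $G/H$, with the invariant metric given by $\mathrm{diag}(-1,1,1,1)$ on $\m$.
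\begin{enumerate}
\item $\g=\spn\{Y_1,Y_2,Y_3,T_1,T_2\}$ and $\h=\R A$, where $\lambda\neq0$ and
\begin{gather*}
[Y_1,Y_2]=-\lambda Y_3,\quad[Y_1,Y_3]=\lambda Y_2,\quad[Y_2,Y_3]=Y_1,\\
A=\tfrac1\lambda(Y_1-T_1+T_2),\\
(X_1,X_2,X_3,X_4)=(T_1+A,\;T_2+A,\;Y_2,\;Y_3).
\end{gather*}
Here $G=\widetilde{SL(2,\R)}\times\R^2$ if $\lambda>0$, and $G=SU(2)\times\R^2$ if $\lambda<0$.
\item $\g=\h\oplus\m$ and $\h=\spn\{A,B\}$, where $c,\alpha,\beta,\delta\in\R$ and
\begin{align*}
&[A,X_1]=-[A,X_2]=X_3,\qquad[B,X_1]=-[B,X_2]=X_4,\\
&[A,X_3]=[B,X_4]=X_1+X_2,\qquad[X_3,X_4]=c(X_1+X_2),\\
&[X_1,X_3]=-[X_2,X_3]=-cX_4+\alpha A+\beta B,\\
&[X_1,X_4]=-[X_2,X_4]=cX_3+\beta A+\delta B.
\end{align*}
One can always take $c=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Neu}
A simply connected naturally reductive $4$-manifold of signature $(2,2)$ is symmetric, or is the product of a line and a naturally reductive $3$-manifold, or is isometric to one of the following spaces $G/H$, with the invariant metric given by $\mathrm{diag}(-1,-1,1,1)$ on $\m$.
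\begin{enumerate}
\item $\g=\spn\{Y_1,Y_2,Y_3,T_1,T_2\}$ and $\h=\R A$, where $\lambda\neq0$ and
\begin{gather*}
[Y_1,Y_2]=\lambda Y_3,\quad[Y_1,Y_3]=\lambda Y_2,\quad[Y_2,Y_3]=Y_1,\\
A=\tfrac1\lambda(Y_1-T_1-T_2),\\
(X_1,X_2,X_3,X_4)=(T_1-A,\;Y_2,\;T_2+A,\;Y_3).
\end{gather*}
Here $G=\widetilde{SL(2,\R)}\times\R^2$.
\item $\g=\h\oplus\m$ and $\h=\spn\{A,B\}$, where $c,\alpha,\beta,\delta\in\R$ and
\begin{align*}
&[A,X_2]=-[A,X_3]=X_4,\qquad[B,X_2]=-[B,X_3]=-X_1,\\
&[B,X_1]=[A,X_4]=X_2+X_3,\qquad[X_1,X_4]=-c(X_2+X_3),\\
&[X_1,X_2]=-[X_1,X_3]=-cX_4-\beta A-\delta B,\\
&[X_2,X_4]=-[X_3,X_4]=cX_1-\alpha A+\beta B.
\end{align*}
One can always take $c=-1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{su2}
The arXiv version of \cite{BCR} has the same brackets and bases, but calls the group in Theorem \ref{Lor}-1 $\widetilde{SL(2,\R)}\times\R^2$ regardless of the sign of $\lambda$. For $\lambda<0$ the simple factor is compact. Remark \ref{needed} shows that these values of $\lambda$ cannot be omitted.
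\end{remark}

\section{Proof of Theorems \ref{Lor} and \ref{Neu}}

By Proposition \ref{split} we may assume that $\xi$ is null and non-zero. The classification is then contained in the following statement.

\begin{proposition}\label{main}
There are an adapted frame, a number $\kappa$ and a self-adjoint operator $S$ of $E$ such that
\begin{equation}\label{model}
[e_1,e_2]=\xi+\kappa J,\qquad[u,x]=Jx+N_{Sx},\qquad\kappa S=0.
\end{equation}
\end{proposition}

\begin{proof}
Take any adapted frame and put
\[
C=[e_1,e_2]_\h,\qquad\kappa=\ip{Ce_1}{e_2},\qquad z=Cu,\qquad Sx=[u,x]_\h\,u.
\]
By (\ref{pair}), $S$ is self-adjoint and $\ip{[u,x]_\h e_1}{e_2}=\ip{z}{x}$. So (\ref{stab}) gives
\[
C=\kappa J+N_z,\qquad[u,x]_\h=\ip{z}{x}J+N_{Sx}.
\]

Every $K\in\h$ maps $e_1$ into $\spn\{e_2,\xi\}$ and $e_2$ into $\spn\{e_1,\xi\}$, again by (\ref{stab}). As $\xi$ is central, (\ref{der}) shows that $[K,C]=0$. In particular, by (\ref{comm}),
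\[
0=[C,[u,x]_\h]=\kappa N_{JSx}-\ip{z}{x}N_{Jz}.
\]
Since $J$ is invertible on $E$, this says that
\begin{equation}\label{key}
\kappa\,Sx=\ip{z}{x}\,z\qquad\text{for all }x\in E.
\end{equation}

In view of (\ref{tors}) and (\ref{key}), it suffices to find an adapted frame in which $z=0$. If $\kappa=0$, then (\ref{key}) already forces $z=0$, because $E$ is non-degenerate. If $\kappa\neq0$, write $z=-\kappa Jw$ and pass to the adapted frame
\[
u'=u+w-\tfrac12\ip{w}{w}\xi,\qquad e_i'=e_i-\ip{w}{e_i}\xi.
\]
This leaves $C$ unchanged, since $\xi$ is central, and $Cu'=z+\kappa Jw-\ip{z}{w}\xi=0$.
\end{proof}

By Proposition \ref{rigid}, $M$ is isometric to any simply connected model in which $\xi$ is central and (\ref{model}) holds. It only remains to write such models in the bases of Section 3.

\subsection{Case $\kappa\neq0$}

Here $S=0$. In the Lie algebra $\R J\oplus\m$ the elements $\xi$ and $u-J$ are central. Put $\lambda=-\varepsilon\kappa$, $A=-\varepsilon J$ and
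\[
Y_1=\xi+\kappa J,\quad Y_2=e_1,\quad Y_3=e_2,\quad T_1=p+J,\quad T_2=-\varepsilon(q-J).
\]
These five vectors form a basis, $T_1$ and $T_2$ are central, and
\[
[Y_2,Y_3]=Y_1,\qquad[Y_3,Y_1]=-\lambda Y_2,\qquad[Y_1,Y_2]=-\varepsilon\lambda Y_3.
\]
For every $\lambda\neq0$ these are the brackets of a simple Lie algebra. It is $\mathfrak{su}(2)$ if $\varepsilon=1$ and $\lambda<0$, and $\mathfrak{sl}(2,\R)$ otherwise. The element $\lambda A=Y_1-T_1+\varepsilon T_2$ has a non-zero component in the factor $\R^2$, so it generates a closed subgroup. Taking
\[
(X_1,X_2,X_3,X_4)=
\begin{cases}
(p,-q,e_1,e_2)&\text{if }\varepsilon=1,\\
(p,e_1,q,e_2)&\text{if }\varepsilon=-1,
\end{cases}
\]
we obtain item 1 of Theorem \ref{Lor} and of Theorem \ref{Neu}, respectively.

\subsection{Case $\kappa=0$}

Let $N_E=\{N_x:x\in E\}$, and let $\mathfrak{n}=\R\xi\oplus E\oplus N_E$ be the Heisenberg algebra with centre $\R\xi$ and brackets
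\[
[x,y]=\ip{Jx}{y}\xi,\qquad[N_x,y]=-\ip{x}{y}\xi,\qquad[N_x,N_y]=0.
\]
For any self-adjoint $S$, the map $D\xi=0$, $Dx=Jx+N_{Sx}$, $DN_x=-x$ is a derivation of $\mathfrak{n}$, because
\begin{align*}
[Dx,y]+[x,Dy]&=\bigl(\ip{x}{Sy}-\ip{Sx}{y}\bigr)\xi=0,\\
[DN_x,y]+[N_x,Dy]&=-\bigl(\ip{Jx}{y}+\ip{x}{Jy}\bigr)\xi=0,\\
[DN_x,N_y]+[N_x,DN_y]&=\bigl(\ip{x}{y}-\ip{y}{x}\bigr)\xi=0.
\end{align*}
Letting $u$ act as $D$, we get a Lie algebra $\R u\ltimes\mathfrak{n}=N_E\oplus\m$ satisfying (\ref{model}). The subgroup $\exp N_E$ is closed, being a linear subspace in exponential coordinates on the Heisenberg group.

Put $s_{ij}=\ip{Se_i}{e_j}$, so that $Se_i=\varepsilon s_{i1}e_1+s_{i2}e_2$. We have
\[
p+q=\xi,\qquad N_xq=-N_xp=x,\qquad[q,x]=-[p,x]=Jx+N_{Sx}.
\]
Hence the substitutions
\[
\begin{array}{r|c|c|c}
\varepsilon&(X_1,X_2,X_3,X_4)&(A,B)&(c,\alpha,\beta,\delta)\\ \hline
1&(p,q,e_1,e_2)&(-N_{e_1},-N_{e_2})&(1,s_{11},s_{12},s_{22})\\
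-1&(e_1,p,q,e_2)&(-N_{e_2},N_{e_1})&(-1,-s_{22},s_{12},s_{11})
\end{array}
\]
give item 2 of Theorem \ref{Lor} and of Theorem \ref{Neu}, respectively. (The algebras with other values of $c$ arise from the same construction with a multiple of $J$ in place of $J$.) Both theorems are proved.\hfill$\square$

\section{Study of the exceptional manifolds}

The brackets (\ref{model}) also allow the geometry of the four families, examined one family at a time in \cite{BCR}, to be treated at once. For a naturally reductive space put $\Lambda_XY=\frac12[X,Y]_\m$. The Levi-Civita curvature and its covariant derivative at $o$ are then
\[
R(X,Y)=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]_\m}-[X,Y]_\h,\qquad\nabla_XR=\Lambda_X\cdot R,
\]
where $\Lambda_X$ acts as a derivation (see \cite[Chapter X, \S\S2--3]{KN}).

\begin{proposition}\label{geom}
The space defined by \eqref{model} has scalar curvature $2\varepsilon\kappa$. It is locally symmetric if and only if $\kappa=0$ and $S$ is a multiple of the identity. It is flat if $S=-\frac{\varepsilon}{4}\mathrm{id}$, and otherwise it is non-flat and indecomposable.
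\end{proposition}

\begin{proof}
By (\ref{tors}) we have $\Lambda_\xi=0$, $\Lambda_u=\frac12J$ and $\Lambda_x=-\frac12N_{Jx}$. Put $P=S+\frac{\varepsilon}{4}\mathrm{id}$. Both $R$ and $\nabla R$ vanish when an argument is $\xi$. Using (\ref{comm}) and $J^2|_E=-\varepsilon\,\mathrm{id}$, the other components are
\begin{align*}
R(e_1,e_2)&=-\kappa J,&R(u,x)&=-N_{Px},\\
(\nabla_uR)(e_1,e_2)&=0,&(\nabla_uR)(u,x)&=\tfrac12N_{PJx-JPx},\\
(\nabla_yR)(e_1,e_2)&=\tfrac12\varepsilon\kappa N_y,&(\nabla_yR)(u,x)&=\tfrac12\varepsilon\kappa\ip{x}{y}J.
\end{align*}
The scalar curvature is $2\varepsilon\ip{R(e_1,e_2)e_2}{e_1}=2\varepsilon\kappa$. The operators of $E$ commuting with $J$ are the combinations of $\mathrm{id}$ and $J$, so the self-adjoint ones are scalar. This gives the criterion for $\nabla R=0$. If $P=0$, then $S\neq0$, so $\kappa=0$ and $R=0$.

Now let $y=Px\neq0$, so that $R\neq0$, and suppose that $M$ is a product, with $\m=W\oplus W^\perp$. The values of $R$ and $\nabla R$ preserve both summands, hence so do $N_y$ and $N_{Jy}$. These two operators have rank $2$, and a skew-adjoint operator has even rank on each summand. So each of their images, $\spn\{\xi,y\}$ and $\spn\{\xi,Jy\}$, lies in a single summand. As both contain $\xi$, we may assume that $U=\spn\{\xi,y,Jy\}\subset W$. Since $\ip{y}{Jy}=0$, either $U=\xi^\perp$ or $U$ is a totally null plane. In both cases $W^\perp\subset U^\perp\subset U\subset W$, so $W^\perp=0$.
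\end{proof}

\begin{remark}\label{needed}
The spaces of Theorem \ref{Lor}-1 are therefore indecomposable and non-symmetric, with scalar curvature $-2\lambda$. Those of Theorem \ref{Lor}-2 are symmetric if $c=0$. If $c\neq0$, their vector $\xi$ is a non-zero multiple of $X_1+X_2$ and $[X_3,X_4]_\h=0$, so $\kappa$ and the scalar curvature vanish. Hence the quotients of $SU(2)\times\R^2$, whose scalar curvature is positive, occur nowhere else in the list.
\end{remark}

\end{document}
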